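# Wilson loops in arbitrary representations from a matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the circular Wilson loop of $\mathcal N=4$ SYM theory at large $N$ for Young diagrams $R$ of any shape and at any 't Hooft coupling. Its logarithm is a sum over boxes of one explicit function of the box content, with error $O(|R|^2/N^2)$. An explicit interaction between pairs of boxes lowers the error to $O(|R|/N^2+|R|^3/N^4)$. Both estimates are proved with constants depending only on the coupling. They give the exponent for all diagrams with $o(N^2)$ boxes, and the prefactor for all diagrams with $o(N^{4/3})$ boxes, including those dual to any finite system of D3 and D5 branes.

## 1 Background and motivation

The half BPS circular Wilson loop of $\mathcal N=4$ super Yang-Mills theory can be followed all the way from weak to strong coupling. Its reduction to a Gaussian matrix model was proposed in [1, 2] and established by localisation in [3]. In the dual description, a long row of the Young diagram is a D3 brane and a long column is a D5 brane [4, 5, 6].

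Hartnoll and Kumar [7] obtained the leading large $N$ exponent for one row or one column at every 't Hooft coupling $\lambda$. They found a critical coupling at which the symmetric saddle point reaches a branch point. They also suggested that at weak coupling the loop in any representation is the exponential of the quadratic Casimir.

Later work has gone in three directions. The first keeps a single row or column and improves the accuracy [8, 9, 10]. Most recently, Chen, Mishnyakov and Zarembo [11] gave the first $1/N$ correction for both cases at finite $\lambda$.

A second direction allows any shape but does not let it grow. Fiol and Torrents [12] found exact determinant formulae at finite $N$. Fiol, Martínez-Montoya and Rios Fukelman [13] expanded the loop to order $1/N^2$ for a fixed diagram.

A third treats large diagrams at infinite coupling. This has produced the spectral curves of bubbling geometries [14] and the loops with several long rows [15]. At finite coupling, characters with $O(N^2)$ boxes have an implicit variational description [16]. To our knowledge, no explicit asymptotic formula has been available for a growing diagram of general shape at finite $\lambda$.

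In this paper we derive such a formula, (2.6) below, with an error bound valid for every $N$ and every diagram. The two orders computed in [11] correspond to the special case of one row or one column. The formula also contains the interactions between any number of rows and columns, and the first backreaction term when the number of boxes is a small multiple of $N^2$.

We write the loop as a model in an external field with a convex action, and solve its loop equations by Wiener-Hopf factorisation. Several ingredients have precedents. For a deterministic spectrum and a fixed number of variables, normalised Schur functions are governed by the S-transform and a difference quotient of the kind appearing in (2.4) [17]. Contour formulae like (2.17) are familiar from external field models [18]. The running potential of section 2.4 is a form of the method of characteristics, as in [19], and the Gaussian loop equation is inverted as in [20].

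## 2 Circular Wilson loops

We take the gauge group to be $U(N)$ and set $t=\lambda/4$. The normalised loop is

$$
W_R=\frac1{\dim R}\,\frac{\int dM\,e^{-N\,{\rm Tr}M^2/2t}\;{\rm Tr}_R\,e^M}{\int dM\,e^{-N\,{\rm Tr}M^2/2t}} . \tag{2.1}
$$

The diagram $R$ has rows $R_1\ge\dots\ge R_N\ge0$ and $|R|$ boxes. The box in row $i$ and column $j$ has rescaled content $\xi_\square=(j-i)/N>-1$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\lambda$.

Let $\sigma$ be the semicircle law on the cut $[-\sqrt\lambda,\sqrt\lambda]$. We write $\nu(f)$ for the integral of $f$ against a measure $\nu$. For functions on the cut, define

$$
\mathcal C(u,v)=\frac14\sum_{n\ge1}n\,u_nv_n,\qquad u(\sqrt\lambda\cos\theta)=\sum_{n\ge0}u_n\cos n\theta . \tag{2.2}
$$

The saddle point equation of [7] can be written

$$
\xi=\int\sigma(dy)\,\frac{p\,e^y}{1-p\,e^y}. \tag{2.3}
$$

It maps $-\infty<p<e^{-\sqrt\lambda}$ increasingly onto an interval $-1<\xi<\xi_c$, where $\xi_c>0$ is the critical value of $k/N$ found in [7]. With $p=p(\xi)$, $p'=p(\xi')$ and $F_\xi(y)=\log(1-pe^y)$, put

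$$
\omega(\xi)=\log\frac{\xi}{(1+\xi)\,p},\qquad
B(\xi,\xi')=\log\frac{p-p'}{\xi-\xi'}+\mathcal C(F_\xi,F_{\xi'}),\qquad
K=\partial_\xi\partial_{\xi'}B . \tag{2.4}
$$

**Main result.** *For every $\lambda>0$, the functions $\omega$ and $K$ extend real analytically to all $\xi,\xi'>-1$, and $K$ is bounded. For every $N$ and every $R$,*

$$
\log W_R=\sum_{\square\in R}\omega(\xi_\square)+O\!\left(\frac{|R|^2}{N^2}\right), \tag{2.5}
$$

$$
\log W_R=\sum_{\square\in R}\omega(\xi_\square)+\frac1{2N^2}\sum_{\square,\square'\in R}K(\xi_\square,\xi_{\square'})+O\!\left(\frac{|R|}{N^2}+\frac{|R|^3}{N^4}\right). \tag{2.6}
$$

For $SU(N)$ the loop acquires the factor $e^{-\lambda|R|^2/8N^2}$, so $K$ is replaced by $K-\lambda/4$.

Sections 2.1 to 2.4 derive these estimates with $\omega$ and $K$ defined by contour integrals. Section 2.5 evaluates the integrals and gives the continuation beyond $\xi_c$.

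### 2.1 Circular Wilson loops from an external field

Let $\rho_i=\frac{N+1}2-i$. For a real diagonal matrix $h$, let $I(h,M)=\int dU\,e^{{\rm Tr}\,hUMU^\dagger}$. The Weyl and Harish-Chandra-Itzykson-Zuber formulae give

$$
\frac{{\rm Tr}_R\,e^M}{\dim R}=\frac{I(\rho+R,M)}{J(M)},\qquad
J(M)=I(\rho,M)=\exp\sum_{a<b}\psi(x_a-x_b),\qquad
\psi(x)=\log\frac{\sinh(x/2)}{x/2},
$$

where the $x_a$ are the eigenvalues of $M$. Let $\mu$ be their normalised counting measure and $\delta=\mu-\sigma$. For a real function $u$, introduce

$$
S=\frac N{2t}{\rm Tr}M^2+\log J(M)-\sum_ih_iM_{ii}-N^2\delta(u),\qquad Z(h,u)=\int dM\,e^{-S}. \tag{2.7}
$$

Then $W_R=Z(\rho+R,0)/Z(\rho,0)$. From now on $\langle\cdot\rangle$ is the average with weight $e^{-S}$. At $h=\rho$ the angular integral cancels $J$, and the eigenvalues are those of the Gaussian model perturbed by $u$.

The action is convex. We have $0<\psi''\le\frac1{12}$, and the second derivative of ${\rm Tr}\,v(M)$ along $X$ lies between $\inf v''\,{\rm Tr}X^2$ and $\sup v''\,{\rm Tr}X^2$. Applying this to $\log J=\frac12{\rm Tr}\,\psi({\rm ad}M)$, with ${\rm Tr}({\rm ad}X)^2\le2N\,{\rm Tr}X^2$, gives

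$$
0\le\partial_X^2\log J\le\frac N{12}{\rm Tr}X^2 . \tag{2.8}
$$

Thus ${\rm Hess}\,S\ge N/2t$ whenever $|u''|\le1/2t$. We will use the Brascamp-Lieb inequality [21]: if ${\rm Hess}\,S\ge c$, then ${\rm Var}\,\mathcal O\le c^{-1}\langle|\nabla\mathcal O|^2\rangle$.

### 2.2 The large $N$ limit

For a test function $f(x)=\int e^{ikx}\hat f(dk)$, set $\|f\|_\beta=\int e^{\beta|k|}|\hat f|(dk)$. This norm is submultiplicative and bounds $f$ on $|{\rm Im}\,x|\le\beta$. Two elementary facts will be needed.

* The function $\psi''$ is analytic and $O(x^{-2})$ in $|{\rm Im}\,x|<2\pi$, so $\|\psi''\|_6<\infty$.
* The Cauchy integral of an $L^2$ function on a line ${\rm Im}\,\zeta=\pm\beta'$ has $\|\cdot\|_\beta$ bounded by a multiple of the $L^2$ norm, for $\beta<\beta'$. This follows from Plancherel's theorem and the Cauchy-Schwarz inequality.

In this and the next subsection, $h=\rho+r$ with real $r_1\ge\dots\ge r_N\ge0$, and $\|u'\|_3\le1/2t$. Define

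$$
\eta=N^{-2}\sum_ir_i+\|u'\|_3,\qquad d_l=\int\frac{e^{ily}-1}{il}\,\delta(dy).
$$

We claim that, whatever the shape of $r$,

$$
\langle|d_l|^2\rangle^{1/2}\le C(1+|l|)^3\left(\eta+N^{-1}\right). \tag{2.9}
$$

The real and imaginary parts of the integrand of $d_l$ have slope at most one. For any real $v$ with $|v'|\le1$, the Brascamp-Lieb inequality gives ${\rm Var}\,\mu(v)\le2t/N^2$. It remains to bound the mean, which we do by removing first $u$ and then $r$.

Replacing $u$ by $\theta u$, we have $\partial_\theta\langle\mu(v)\rangle=N^2\,{\rm Cov}(\mu(u),\mu(v))$. Removing $u$ therefore changes the mean by at most $2t\sup|u'|$.

At $u=0$ the eigenvalue law is the Gaussian one reweighted by

$$
\frac{I(\rho+r,M)}{J(M)}=\int dU\prod_{j=1}^N\Delta_j\big(Ue^MU^\dagger\big)^{r_j-r_{j+1}},\qquad r_{N+1}=0 .
$$

This is the Gelfand-Naimark formula [22], in which $\Delta_j$ is the $j$th leading principal minor. The minors are monotone on positive matrices, so the weight increases with each eigenvalue.

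The Gaussian density $P$ of the ordered eigenvalues obeys $P(x\vee y)P(x\wedge y)\ge P(x)P(y)$, because $\partial_a\partial_b\log(x_a-x_b)>0$. By the FKG inequality [23], increasing functions are then nonnegatively correlated. Apply this to the weight and to the two increasing functions $\mu(x\pm v)$. It shows that $r$ changes $\langle\mu(v)\rangle$ by no more than it changes $\langle\mu(x)\rangle$. The latter change is exactly $t\sum_ir_i/N^2$, since $J$ is invariant under $M\to M+c$.

Finally, in the Gaussian model $A(l)=\langle\mu(e^{ilx})\rangle=N^{-1}L^1_{N-1}(tl^2/N)\,e^{-tl^2/2N}$ [2]. Laguerre's equation gives

$$
A''+3A'/l+4tA=t^2l^2A/N^2 .
$$

The function $\sigma(e^{ilx})$ solves the homogeneous equation with the same initial data. Since $|A|\le1$, the difference $E$ of the two satisfies $\partial_l(E'^2+4tE^2)^{1/2}\le t^2l^2/N^2$ for $l>0$. Hence $|E|\le t^2l^4/12N^2$, which completes the proof of (2.9).

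### 2.3 Loop equations

Define the probability measure $\nu_i$ by $\nu_i(f)=f(M)_{ii}$, and let

$$
\xi_i=\frac{h_i}N-\frac12=\frac{r_i-i+\frac12}N
$$

mark the end of the $i$th row. With $D\varphi(x,y)=\frac{\varphi(x)-\varphi(y)}{x-y}$, put

$$
V'(x)=\frac xt-\frac12+\int\psi'(x-y)\,\sigma(dy),
$$

$$
L_\xi\varphi(x)=\int D\varphi(x,y)\,\sigma(dy)+\big(\xi-V'(x)\big)\varphi(x),\qquad
Q_\varphi(x,y)=D\varphi(x,y)-\psi'(x-y)\varphi(x).
$$

Since $\sum_j\partial\varphi(M)_{ij}/\partial M_{ij}=N(\nu_i\otimes\mu)(D\varphi)$, integration by parts gives, for any observable $\mathcal O$,

$$
\langle\mathcal O\,\mathcal D_i(\varphi)\rangle=-\frac1N\Big\langle\sum_j\varphi(M)_{ij}\frac{\partial\mathcal O}{\partial M_{ij}}\Big\rangle,\qquad
\mathcal D_i(\varphi)=\nu_i(L_{\xi_i}\varphi)+(\nu_i\otimes\delta)(Q_\varphi)+\nu_i(\varphi u'). \tag{2.10}
$$

The choices $\mathcal O=1$ and $\mathcal O=d_l$ yield

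$$
\langle\mathcal D_i(\varphi)\rangle=0,\qquad|\langle d_l\,\mathcal D_i(\varphi)\rangle|\le N^{-2}\sup|\varphi| . \tag{2.11}
$$

Write $\partial_yQ_\varphi=\int e^{ikx+ily}\hat Q_\varphi(dk,dl)$. As $\delta$ has total mass zero,

$$
(\nu_i\otimes\delta)(Q_\varphi)=\int\nu_i(e^{ikx})\,d_l\,\hat Q_\varphi(dk,dl),\qquad
\int e^{\beta(|k|+|l|)}|\hat Q_\varphi|\le C\|\varphi\|_{\beta+1}\quad(0\le\beta\le3). \tag{2.12}
$$

The bound follows from $De^{iq\,\cdot}(x,y)=iq\int_0^1e^{iq(\theta x+(1-\theta)y)}d\theta$ and $\|\psi''\|_6<\infty$.

**Factorisation.** We now invert $L_\xi$, with bounds uniform in $\xi\in\mathbb R$. Let

$$
G(z)=\int\frac{\sigma(dy)}{z-y},\qquad Y(z)=V'(z)-G(z).
$$

Off the cut,

$$
L_\xi\varphi(z)=\big(\xi-Y(z)\big)\varphi(z)-\int\frac{\varphi(y)\,\sigma(dy)}{z-y}. \tag{2.13}
$$

For $0<y<2\pi$ we have

$$
{\rm Im}\,\psi'(x+iy)=\frac y{x^2+y^2}-\frac{\sin y}{2\cosh x-2\cos y}\ge0 .
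$$

Indeed, the last denominator is at least $x^2+4\sin^2\frac y2$, while $\sin y\le y$ and $y\sin y\le4\sin^2\frac y2$. It follows that ${\rm Im}\,Y(z)\ge{\rm Im}\,z/t$ for $0<{\rm Im}\,z<2\pi$.

Moreover, $tY-z$ is bounded on each line ${\rm Im}\,z=\pm\beta$ with $0<\beta<2\pi$, and also at the two ends of the strip between these lines. The principal branch of

$$
\Theta_\xi(z)=\log\frac{t\,(Y(z)-\xi)}{z-t\xi}
$$

is therefore analytic in $|{\rm Im}\,z|<2\pi$ outside a compact real interval. On the lines,

$$
|\Theta_\xi(z)|+|Y(z)-\xi|^{-1}\le\frac{C_\beta}{|z-t\xi|}. \tag{2.14}
$$

The right side has an $L^2$ norm independent of $\xi$.

Let $\oint$ denote $\frac1{2\pi i}$ times the integral anticlockwise around this interval. For integrands that are $O(\zeta^{-2})$, the contour may be opened into two horizontal lines. For $z$ inside the contour, define

$$
\Phi_\xi(z)=\oint\frac{\Theta_\xi(\zeta)\,d\zeta}{\zeta-z},\qquad\varphi_\xi=-t\,e^{-\Phi_\xi}. \tag{2.15}
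$$

Opening the contour to ${\rm Im}\,\zeta=\pm5$ gives $\|\Phi_\xi\|_4\le C$, and so $\|\varphi_\xi^{\pm1}\|_4\le C$.

The difference $\Theta_\xi-\Phi_\xi$ is the same Cauchy integral, up to sign, with $z$ outside the contour. Hence

$$
X_\xi(z)\equiv(\xi-Y)\varphi_\xi=(z-t\xi)\,e^{\Theta_\xi-\Phi_\xi}=z-\omega(\xi)+O(1/z) \tag{2.16}
$$

is analytic and nonzero in the whole plane outside the interval. Here

$$
\omega(\xi)=t\xi-\oint\Theta_\xi\,d\zeta=\oint\frac{\zeta\,Y'(\zeta)}{Y(\zeta)-\xi}\,d\zeta . \tag{2.17}
$$

The left side of (2.13) is analytic near the real axis, and for $\varphi=\varphi_\xi$ the right side is analytic outside the interval. Liouville's theorem gives

$$
L_\xi\varphi_\xi=x-\omega(\xi). \tag{2.18}
$$

More generally, for $\|f\|_3<\infty$ put

$$
n_\xi(f)=\oint\frac f{X_\xi}\,d\zeta,\qquad
\varphi^f(z)=\varphi_\xi(z)\oint\frac{f(\zeta)\,d\zeta}{X_\xi(\zeta)(\zeta-z)} .
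$$

Then $(\xi-Y)\varphi^f-f+n_\xi(f)$ is analytic outside the interval and vanishes at infinity. The same argument gives

$$
L_\xi\varphi^f=f-n_\xi(f),\qquad\|\varphi^f\|_2+|n_\xi(f)|\le C\|f\|_3 . \tag{2.19}
$$

The bound on $\varphi^f$ comes from (2.14) on the lines ${\rm Im}\,\zeta=\pm\frac52$. The bound on $n_\xi(f)$ follows by evaluating the equation at $x=t\xi$, where $|\xi-V'|\le1$.

**The response of one row.** Set $\xi=\xi_i$. By (2.10) and (2.19),

$$
\nu_i(f)-n_\xi(f)=\mathcal D_i(\varphi^f)-(\nu_i\otimes\delta)(Q_{\varphi^f})-\nu_i(\varphi^fu').
$$

By (2.9) and (2.12), the last two terms have root mean square at most $C\|f\|_3(\eta+N^{-1})$. Together with (2.11), this gives

$$
\begin{aligned}
|\langle\nu_i(f)\rangle-n_\xi(f)|&\le C\|f\|_3\,(\eta+N^{-1}),\\
|\langle(\nu_i(f)-n_\xi(f))\,d_l\rangle|&\le C\|f\|_3\,(1+|l|)^3(\eta+N^{-1})^2 .
\end{aligned} \tag{2.20}
$$

Next, (2.11) and (2.18) give the exact identity

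$$
\langle M_{ii}\rangle=\omega(\xi)-\langle(\nu_i\otimes\delta)(Q_{\varphi_\xi})\rangle-\langle\nu_i(\varphi_\xi u')\rangle . \tag{2.21}
$$

Using (2.12) with $\beta=3$ and then (2.20), we may replace $\nu_i$ by $n_\xi$ in both terms, at a cost $O(\eta^2+N^{-2})$. Since $\varphi_\xi/X_\xi=1/(\xi-Y)$, the resulting quantities are

$$
\begin{aligned}
\tau_\xi(f)&\equiv-n_\xi(\varphi_\xi f)=\oint\frac{f(\zeta)\,d\zeta}{Y(\zeta)-\xi},\\
\gamma_\xi(y)&\equiv n_\xi\big(Q_{\varphi_\xi}(\cdot,y)\big)=\oint\Big[\psi'(\zeta-y)-\frac1{\zeta-y}\Big]\frac{d\zeta}{Y(\zeta)-\xi}.
\end{aligned} \tag{2.22}
$$

In the second line $y$ lies inside the contour, and we used $\oint d\zeta/(X_\xi(\zeta)(\zeta-y))=0$. The function $\gamma_\xi$ is real on the real axis. By (2.12) and (2.19), $\|\gamma_\xi'\|_3\le C$ and $|\tau_\xi(f)|\le C\|f\|_3$. We conclude that

$$
\langle M_{ii}\rangle=\omega(\xi_i)-\langle\delta(\gamma_{\xi_i})\rangle+\tau_{\xi_i}(u')+O(\eta^2+N^{-2}). \tag{2.23}
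$$

### 2.4 Wilson loops of arbitrary shape

We first need the response of the Gaussian model to a small potential. Let $\alpha$ be the arcsine law on the cut, and set

$$
\Xi\varphi=\frac{x\varphi}t-2\int D\varphi(x,y)\,\sigma(dy),\qquad\tilde v=t\int Dv(x,y)\,\alpha(dy).
$$

For Chebyshev polynomials in $x/\sqrt\lambda$ and $n\ge1$, one has $\tilde T_n=\frac12\sqrt t\,U_{n-1}$ and $\Xi\tilde T_n=T_n$. By polynomial approximation,

$$
\Xi\tilde v=v-\alpha(v),\qquad\mathcal C(u,v)=\sigma(\tilde u\,v'),\qquad\mathcal C(\Xi\varphi,v)=\sigma(\varphi\,v'). \tag{2.24}
$$

The definition also gives $\|\tilde v\|_\beta\le t\|v'\|_\beta$ and $\sup|\tilde v|\le t\sup|v'|$.

At $h=\rho$ with potential $\theta u$, the ordinary loop equation for the variation $M\to M+\tilde u(M)$ reads

$$
\langle\delta(u)\rangle=\theta\langle\mu(\tilde uu')\rangle+\langle(\delta\otimes\delta)(D\tilde u)\rangle .
$$

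By (2.9) this equals $\theta\,\mathcal C(u,u)+O(\eta^3+\eta N^{-2})$, with $\eta=\|u'\|_3$. Integrating over $0\le\theta\le1$,

$$
\log\frac{Z(\rho,u)}{Z(\rho,0)}=\frac{N^2}2\,\mathcal C(u,u)+O(N^2\eta^3+\eta). \tag{2.25}
$$

Now let $\varepsilon=|R|/N^2$ and grow the diagram along $h=\rho+sR$ for $0\le s\le1$. The row ends move as $\xi_i(s)=(sR_i-i+\frac12)/N$.

The unknown quantity in (2.23) is $\langle\delta(\gamma)\rangle$, the deformation of the eigenvalue distribution. We cancel it with a running potential,

$$
u_s=-\frac1{N^2}\int_s^1ds'\sum_jR_j\,\gamma_{\xi_j(s')},\qquad u_1=0 .
$$

It satisfies $\|u_s'\|_3\le C\varepsilon$. It is therefore admissible when $\varepsilon\le\varepsilon_0$, for some $\varepsilon_0(\lambda)>0$. By (2.23),

$$
\begin{aligned}
\frac d{ds}\log Z(\rho+sR,u_s)&=\sum_iR_i\langle M_{ii}\rangle+N^2\langle\delta(\partial_su_s)\rangle\\
&=\sum_iR_i\Big[\omega(\xi_i(s))+\tau_{\xi_i(s)}(u_s')\Big]+O(N^2\varepsilon^3+\varepsilon).
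\end{aligned}
$$

Integrate over $s$ and use (2.25) at $s=0$. The result is

$$
\log W_R=\sum_iR_i\int_0^1\omega(\xi_i(s))\,ds+\frac1{N^2}\sum_{i,j}R_iR_j\iint_{s<s'}K\big(\xi_i(s),\xi_j(s')\big)\,ds\,ds'+O(N^2\varepsilon^3+\varepsilon), \tag{2.26}
$$

where

$$
K(\xi,\xi')=\mathcal C(\gamma_\xi,\gamma_{\xi'})-\tau_\xi(\partial_y\gamma_{\xi'}). \tag{2.27}
$$

The functions (2.17) and (2.27) are real analytic for all real arguments, since the contours can be held fixed under small complex changes of $\xi$ and $\xi'$. The bounds after (2.22) show that $K$ is bounded. A derivative in $\xi$ replaces $(Y-\xi)^{-1}$ by its square, which is integrable on the lines uniformly in $\xi$ by (2.14). Hence $\partial_\xi K$ and $\omega''=\oint(Y-\xi)^{-2}d\zeta$ are bounded too.

We show in section 2.5 that $K$ is symmetric. The ordered integral in (2.26) is then half the unordered one. The interval swept out by the end of row $i$ consists of one cell of length $1/N$ centred at each $\xi_\square$ in that row.

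Replacing the integral over each cell by its midpoint value costs $O(|R|/N^2)$ in the first term of (2.26). In the second it costs $O(|R|^2/N^3)=O(N\varepsilon^2)$, and $2N\varepsilon^2\le N^2\varepsilon^3+\varepsilon$. This gives (2.6) for $\varepsilon\le\varepsilon_0$, and (2.5) follows because $K$ is bounded.

For $\varepsilon>\varepsilon_0$ we take $u=0$ along the whole path. Equations (2.9), (2.12) and (2.21) give $\langle M_{ii}\rangle=\omega(\xi_i)+O(\varepsilon+N^{-1})$, and here $N^{-1}\le\varepsilon/\varepsilon_0$. Integration yields (2.5). In this range $|R|^2/N^2\le\varepsilon_0^{-1}|R|^3/N^4$, so (2.5) implies (2.6).

### 2.5 Evaluating the contour integrals

By analyticity it is enough to consider $-1<\xi,\xi'<0$. Introduce the $2\pi i$-periodic function

$$
H(z)=\int\frac{\sigma(dy)}{e^{z-y}-1}=G(z)+\int\psi'(z-y)\,\sigma(dy)-\frac12 .
$$

On the cut $G_++G_-=x/t$, and therefore $Y_\pm=H_\mp$.

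The imaginary part of $H$ is nonzero unless ${\rm Im}\,z\in\pi\mathbb Z$. On the real axis, $H>0$ to the right of the cut and $H<-1$ to its left. On ${\rm Im}\,z=\pi$ it increases from $-1$ to $0$. So $H-\xi$ has exactly one zero $z(\xi)$ on the cylinder. It lies on ${\rm Im}\,z=\pi$, and $p=e^{-z(\xi)}$ solves (2.3).

The function $Y$ increases on the real axis outside the cut and equals $H$ at the endpoints. Thus $Y-\xi$ has no zeros, and all contours collapse onto the cut. Exchanging $Y$ for $H$ there reverses the sign of each integral.

**One box.** Equation (2.17) becomes $\omega=-\oint_{\rm cut}\zeta\,d\log(H-\xi)$. Expand the contour to the boundary of a period strip whose lower edge lies just above ${\rm Im}\,\zeta=-\pi$. Along that edge $\log(H-\xi)$ runs from $\log(1+\xi)+i\pi$ to $\log(-\xi)$. Including the residue at $z(\xi)$, we get

$$
\omega=z(\xi)-i\pi+\log\frac{-\xi}{1+\xi},
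$$

which is the first formula in (2.4).

**Two boxes.** Write $g=1/(Y-\xi)$ and $q=1/(H-\xi)$. The functional $\tau_\xi$ is now the measure $gq\,\sigma$ on the cut. The product $gq$ has no jump, so it is analytic near the cut. With $\dot F_\xi=\partial_\xi F_\xi$, consider

$$
q(y)+\dot F_\xi(y)+\frac12\int\coth\frac{y-x}2\,\tau_\xi(dx).
$$

The jumps of the first and third terms cancel, as do the poles of the first two at $z(\xi)$. The sum is bounded on the cylinder and is therefore constant.

Collapsing the contour in (2.22), and using this constancy, gives

$$
\begin{aligned}
\gamma_\xi(y)&=-\frac12\int\coth\frac{y-x}2\,\tau_\xi(dx)+2\int\frac{\tau_\xi(dx)}{y-x}-g(y)\\
&=\dot F_\xi+q-g+2\int\frac{\tau_\xi(dx)}{y-x}+{\rm const}.
\end{aligned}
$$

Average over the two sides of the cut. The term $q-g$ drops out, and twice the principal value integral equals $\Xi(gq)$. So on the cut $\gamma_\xi=\dot F_\xi+\Xi(gq)+{\rm const}$, and (2.24) gives

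$$
\mathcal C(\gamma_\xi,v)=\mathcal C(\dot F_\xi,v)+\tau_\xi(v').
$$

Using this twice in (2.27),

$$
K(\xi,\xi')=\mathcal C(\dot F_\xi,\gamma_{\xi'})=\mathcal C(\dot F_\xi,\dot F_{\xi'})+\tau_{\xi'}(\partial_y\dot F_\xi).
$$

The last term is $-\oint_{\rm cut}\partial_y\dot F_\xi\,dy/(H-\xi')$. Its integrand is periodic and decays at both ends of the cylinder, so it equals the sum of the residues at $z(\xi')$ and $z(\xi)$. These are $\partial_\xi\partial_{\xi'}\log(p-p')$ and $-(\xi-\xi')^{-2}$ respectively.

Thus $K=\partial_\xi\partial_{\xi'}B$ with $B$ as in (2.4). In particular $K$ is symmetric, and the proof of the main result is complete.

**Beyond the critical point.** All $\xi>0$ are covered by a single parameter $w>0$:

$$
z=\sqrt t\,(w+w^{-1}),\qquad\xi=\frac w{\sqrt t}-\frac12+\int\psi'(z-y)\,\sigma(dy),\qquad p=e^{-z}. \tag{2.28}
$$

For $w<1$ this says $H(z)=\xi$, and for $w>1$ it says $Y(z)=\xi$. The map $w\mapsto\xi$ is analytic with positive derivative, and $w=1$ corresponds to $\xi_c$. Hence $e^\omega=e^z\xi/(1+\xi)$ throughout. For one row, this is the continuation of the saddle to the second sheet discussed in [7, 24].

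To continue $B$, write $F_\xi=\log(z-y)+v_z(y)$, where $v_z(y)=\log\frac{1-e^{y-z}}{z-y}$ is analytic for all real $y$. For $w<1$, the cosine coefficients of $\log(z-y)$ are $-2w^n/n$. So $\mathcal C(\log(z-\cdot),v)$ equals

$$
\Lambda_w(v)=-\frac12\sum_{n\ge1}v_nw^n\quad(w\le1),\qquad\Lambda_w(v)=v_0-v(z)-\Lambda_{1/w}(v)\quad(w\ge1).
$$

The second expression is the analytic continuation of the first. For all $\xi,\xi'>0$ we obtain

$$
B=\log\frac{p-p'}{(\xi-\xi')(1-ww')}+\Lambda_w(v_{z'})+\Lambda_{w'}(v_z)+\mathcal C(v_z,v_{z'}). \tag{2.29}
$$

For $\xi>0\ge\xi'$, one replaces $\mathcal C(F_\xi,F_{\xi'})$ in (2.4) by $\Lambda_w(F_{\xi'})+\mathcal C(v_z,F_{\xi'})$.

### 2.6 Supergravity limit

The connection with branes appears on cutting $R$ into nested hooks along its diagonal. Let $R'_i$ be the column lengths. The cells of the $i$th hook fill the interval from $\xi_i^-=-(R_i'-i+\frac12)/N$ to $\xi_i^+=(R_i-i+\frac12)/N$. Equation (2.6) is then equivalent to

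$$
\log W_R=N\sum_i\int_{\xi_i^-}^{\xi_i^+}\omega\,d\xi+\frac12\sum_{i,j}\sum_{s,s'=\pm}ss'\,B(\xi_i^s,\xi_j^{s'})+O\!\left(\frac{|R|}{N^2}+\frac{|R|^3}{N^4}\right). \tag{2.30}
$$

In the dictionary of [6], the points $\xi_i^+$ label D3 branes and the points $\xi_i^-$ label D5 branes. The one function $B$ supplies all self-energies and all D3-D3, D3-D5 and D5-D5 interactions. For a bounded number of hooks of length $O(N)$, the error is $O(1/N)$ at every $\lambda$.

For one row or one column of length $k$, put $\xi=\pm k/N$ respectively. Since $B(\xi,0)=-\omega(\xi)-\log(1+\xi)$, (2.30) becomes, at fixed $k/N$,

$$
\log W=\pm N\int_0^\xi\omega+\frac12\omega(\xi)+\log(1+\xi)+\frac12B(\xi,\xi)+O(1/N). \tag{2.31}
$$

The leading term is the exponent of [7]. It is analytic in $\xi$, so there is no transition at $\xi_c$ and no exchange of dominance between competing saddles.

We now take $\lambda\to\infty$, after the large $N$ limit.

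**Columns.** At fixed $\xi<0$, the integrand of (2.3) becomes a step function. Then $\omega\simeq\sqrt\lambda\cos\theta$, where $\theta-\sin\theta\cos\theta=\pi|\xi|$. Each column contributes $\frac{2N}{3\pi}\sqrt\lambda\sin^3\theta$, the D5 brane result [5].

**Rows.** At fixed $\kappa=\xi\sqrt\lambda/4>0$, (2.28) gives $w-w^{-1}=2\kappa$ up to exponentially small terms. Then $\omega\simeq\sqrt\lambda\sqrt{1+\kappa^2}$. Each row contributes $2N(\kappa\sqrt{1+\kappa^2}+\sinh^{-1}\kappa)$, the D3 brane result [4].

To the same exponential accuracy, $v_z=-\log(z-y)$ on the cut. It follows that

$$
\mathcal C(v_z,v_{z'})=-\log\Big(1-\frac1{ww'}\Big),\qquad
\Lambda_w(v_{z'})=-\log(\sqrt t\,w')-v_{z'}(z)-\log\Big(1-\frac1{ww'}\Big).
$$

Substituting in (2.29) gives the D3-D3 interaction

$$
e^{B(\xi,\xi')}\simeq\frac{z-z'}{e^z-e^{z'}}\;\frac{(ww')^2}{(ww'-1)^3(ww'+1)} . \tag{2.32}
$$

At $\xi=\xi'$, the order one term of (2.31) becomes

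$$
-\tfrac12\log\big(16\kappa^3\sqrt{1+\kappa^2}\big)+\tfrac12\log\big(\xi(1+\xi)\big).
$$

The second piece comes from dividing by $\dim R$. The first has the $\kappa$ dependence found in [8, 11].

### 2.7 Perturbative limit

Expanding (2.4) at small $\lambda$ gives $\omega\simeq\frac\lambda8(1+2\xi)$. The sum over boxes is then $\lambda C_2(R)/8N$, where

$$
C_2(R)=|\rho+R|^2-|\rho|^2=N\sum_\square(1+2\xi_\square).
$$

This is the form suggested in [7]. Convexity sharpens it to a bound valid for every $N$, $\lambda$ and $R$:

$$
\frac1{1+\lambda/48}\,\frac{\lambda\,C_2(R)}{8N}\;\le\;\log W_R\;\le\;\frac{\lambda\,C_2(R)}{8N}. \tag{2.33}
$$

To prove this, note that the Hessian of $\log Z(h,0)$ along a diagonal matrix $X$ is ${\rm Var}({\rm Tr}XM)$. By (2.8) and the Brascamp-Lieb inequality, it is at most $c_+{\rm Tr}X^2$ with $c_+=t/N$. Integration by parts and the Cauchy-Schwarz inequality give

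$$
({\rm Tr}X^2)^2\le{\rm Var}({\rm Tr}XM)\,\langle\partial_X^2S\rangle .
$$

So the Hessian is at least $c_-{\rm Tr}X^2$, with $c_-=c_+/(1+t/12)$.

The functions $\frac12c_+|h|^2-\log Z$ and $\log Z-\frac12c_-|h|^2$ are therefore convex and symmetric in $h$. The traceless part of $\rho+R$ majorises $\rho$, so both functions are at least as large there as at $\rho$. This proves (2.33) for $SU(N)$. For $U(N)$, the trace part adds $|R|^2/N$ to $C_2$ and exactly $c_+|R|^2/2N$ to $\log W_R$, which preserves both inequalities.

Finally, we can compare with the expansion for fixed diagrams. Let $m_n=2I_1(n\sqrt\lambda)/(n\sqrt\lambda)$. Expanding (2.4) around $p=p'=0$ gives $\omega(0)=\log m_1$ and

$$
K(0,0)=\frac{m_2^2}{m_1^4}-\frac{m_3}{m_1^3}+\frac{\sqrt\lambda\,I_0(\sqrt\lambda)I_1(\sqrt\lambda)}{2m_1^2}=\frac{\lambda^2}{192}+O(\lambda^3).
$$

With these values, (2.6) reproduces the coupling dependence of the $k^3/N^2$ and $k^2/N^2$ terms in equation (3.10) of [13]. Since $K(0,0)$ is not identically zero, the order of the error in (2.5) cannot be improved in general.

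## 3 Conclusions

We have shown that the large $N$ circular Wilson loop is built box by box. Each box carries a weight $e^{\omega}$ fixed by its content, and pairs of boxes interact with strength $K/N^2$. The error per box in (2.5) vanishes whenever $|R|=o(N^2)$. Including the interaction determines $W_R$ itself, up to a factor tending to one, whenever $|R|=o(N^{4/3})$. Neither statement restricts the shape of the diagram or the value of the coupling.

There are two limitations. For $|R|=\varepsilon N^2$ we obtain $N^{-2}\log W_R$ only up to $O(\varepsilon^3)$, so the fully backreacted problem at finite $\lambda$ is not solved here. We have also not tracked the dependence of the constants on $\lambda$, which is why the strong coupling limit was taken after the large $N$ limit.

The interaction (2.32) between distinct D3 branes is a prediction for the dual theory. Computing it there may help to locate the mismatch between the matrix model and the one-loop fluctuations of a single brane, recently confirmed in [11].

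## References

1. J. K. Erickson, G. W. Semenoff and K. Zarembo, hep-th/0003055.
2. N. Drukker and D. J. Gross, hep-th/0010274.
3. V. Pestun, arXiv:0712.2824.
4. N. Drukker and B. Fiol, hep-th/0501109.
5. S. Yamaguchi, hep-th/0603208.
6. J. Gomis and F. Passerini, hep-th/0604007.
7. S. A. Hartnoll and S. P. Kumar, hep-th/0605027.
8. X. Chen-Lin, arXiv:1610.02914.
9. J. Gordon, arXiv:1708.05778.
10. A. F. Canazas Garay, A. Faraggi and W. Mück, arXiv:1807.04052.
11. L. Chen, V. Mishnyakov and K. Zarembo, arXiv:2610.20493.
12. B. Fiol and G. Torrents, arXiv:1311.2058.
13. B. Fiol, J. Martínez-Montoya and A. Rios Fukelman, arXiv:1812.06890.
14. T. Okuda and D. Trancanelli, arXiv:0806.4191.
15. E. Sysoeva, arXiv:1803.00649.
16. A. Guionnet and M. Maïda, math/0401229; S. Belinschi, A. Guionnet and J. Huang, arXiv:2004.07117.
17. V. Gorin and G. Panova, arXiv:1301.0634; A. Bufetov and V. Gorin, arXiv:1604.01110; V. Gorin and Y. Sun, arXiv:1812.06532; P. Mergny and M. Potters, arXiv:2007.09421; J. Husson, arXiv:2108.11842.
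18. P. Zinn-Justin, Commun. Math. Phys. 194 (1998) 631.
19. A. Matytsin, hep-th/9306077.
20. K. Johansson, Duke Math. J. 91 (1998) 151.
21. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
22. I. M. Gelfand and M. A. Naimark, Trudy Mat. Inst. Steklov 36 (1950); S. Helgason, *Groups and Geometric Analysis*, chapter IV.
23. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22 (1971) 89; S. Karlin and Y. Rinott, J. Multivariate Anal. 10 (1980) 467.
24. X. Chen-Lin and K. Zarembo, arXiv:1502.01942.
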